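\documentclass{amsart}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\co}{\colon}
\newcommand\ep{\varepsilon}
\newcommand\pd{\partial}
\newcommand\Gr{\operatorname{Gr}}
\newcommand\Lin{\operatorname{Lin}}
\newcommand\im{\operatorname{Im}}
\newcommand\Span{\operatorname{span}}
\newcommand\BM{\mathrm{BM}}
\newcommand\U{\mathcal U}
\newcommand\A{\mathcal A}
\newcommand\PP{\mathcal P}
\newcommand\RR{\mathcal R}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Banach's isometric subspace problem with parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if the $k$-dimensional subspaces of a real Banach space depend, up to isometry, on $d<\infty$ parameters, then near a generic point the norm is a function of at most $d+k^2-1$ polynomials of degree at most $d+k^2-1$. Smoothness and strict convexity are not assumed, and an open set of subspaces suffices for a local conclusion.

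We deduce that every such space has a separating polynomial. In particular it is superreflexive and, if infinite-dimensional, contains $\ell_p$ for an even integer~$p$. We also find all Banach spaces whose planes depend on at most one parameter. Their norms are norms of revolution, fourth roots of quartic forms, or members of three explicit families built from a pair of quadratic forms.
\end{abstract}

\maketitle

\section{Introduction}

Banach asked whether a normed space must be Euclidean if, for some $k\ge2$ less than its dimension, all its $k$-dimensional subspaces are isometric. The answer is now known to be affirmative. In this paper we allow the subspaces to vary in a finite-dimensional family. We show that the norm is still governed by polynomials, whose number and degrees do not depend on the dimension of the space.

Let $X=(X,\Phi)$ be a real Banach space of finite or infinite dimension, and $\Gr_k(X)$ the space of its $k$-dimensional linear subspaces. We say that the subspaces from a set $\U\subset\Gr_k(X)$ \textit{depend on at most $d$ parameters} if their isometry classes form a set of topological dimension at most $d$ in the Banach--Mazur compactum $\BM_k$. This is weaker than the same bound on Hausdorff dimension. Two-dimensional linear subspaces are called \textit{planes}.

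\begin{theorem}\label{t:local}
Let $k\ge2$ and let $\U\subset\Gr_k(X)$ be an open set of subspaces depending on at most $d$ parameters. Put $n=d+k^2-1$.

Then every plane contained in a subspace from $\U$ is a limit of planes $E$ with the following property. There are an open cone $\Omega\supset E\setminus\{0\}$ and a continuous polynomial map
$$
 P\co X\to\R^m,\qquad m\le n,\quad \deg P\le n,
$$
which is a submersion on a dense open set, such that $\Phi$ is a function of $P$ near every point of $\Omega$ where $P$ is a submersion.
\end{theorem}

The model case is $\Phi=\sqrt q$ with $q$ a quadratic form. In general the outer function in $\Phi=F\circ P$ need not be algebraic or even smooth, as bodies of revolution show.

\begin{remark}
The case $d=0$ is Banach's problem \cite{Banach}. It was solved by Auerbach, Mazur and Ulam \cite{AMU} for $k=2$, by Dvoretzky \cite{Dv} in infinite dimensions, and by Gromov \cite{Gro} for even $k$ and for $\dim X\ge k+2$. Further cases were settled in \cite{BHJM} and \cite{IMN}, and Lu and Yang \cite{LY} have recently completed the solution. The local problem, concerning an open set of subspaces, was introduced by Ivanov \cite{Iv}, who solved it for planes and smooth strictly convex norms. Arbitrary norms and $k=2,3$ are treated in \cite{IMN2}.

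We know of no earlier structure theorem for $d\ge1$. The closest result is Bessaga's theorem \cite{Bes} that no finite-dimensional space contains isometric copies of all normed planes, which rests on a count of parameters. Note that Theorem~\ref{t:local} is vacuous if $\dim X\le n$, so it does not give another proof of the result of \cite{LY}.
\end{remark}

\begin{remark}
Theorem \ref{t:local} has the following converse. Let $\dim X<\infty$ and $\Phi=F\circ P$ on $X$. Choose a semialgebraic set of injective linear maps $B\co\R^k\to X$ that meets every fiber of $B\mapsto P\circ B$ once. The class of $\im B$ is a locally Lipschitz function of~$B$, so the number of parameters is bounded in terms of $k$, $m$ and $\deg P$ alone.

However, one cannot ask for a single map $P$ in Theorem \ref{t:local}. For the norm $\max\{\|v\|_2,\frac{11}{10}\|v\|_\infty\}$ on $\ell_2$, every plane meets at most two pairs of flat faces of the unit sphere, so planes depend on finitely many parameters. But the normals of the faces span an infinite-dimensional space.
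\end{remark}

\subsection*{Global results}
If the assumption is made for all $k$-dimensional subspaces, it restricts the isomorphic type of the space. Following Kurzweil \cite{Kur}, a continuous polynomial on $X$ is called \textit{separating} if it vanishes at~0 and has a positive lower bound on the unit sphere.

\begin{theorem}\label{t:sep}
Suppose that $2\le k\le\dim X$ and the $k$-dimensional subspaces of $X$ depend on at most $d$ parameters. Then $X$ has a separating polynomial. More precisely, there are continuous homogeneous polynomials $T_1,\dots,T_s$ of positive degrees not exceeding $d+k^2-1$ such that $\sum T_i^2$ is separating.
\end{theorem}

For $k=2$ and odd $d$ the bound $d+3$ on the degrees is optimal. Indeed, let $p=d+3$. Planes in $\ell_p$ are described by positive binary forms of degree $p$ modulo $GL_2$, so they depend on at most $p-3=d$ parameters. On the other hand, continuous homogeneous polynomials of degrees $1,\dots,p-1$ tend to zero on the standard basis of $\ell_p$, see \cite{BF}.

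An infinite-dimensional space with a separating polynomial is superreflexive, has type~2, and contains an isomorphic copy of $\ell_p$ for an even integer $p$, see Deville \cite{Dev} and \cite[Chapter~V]{DGZ}. This gives the following.

\begin{cor}
Let $X$ be an infinite-dimensional Banach space and $k\ge2$. Either the $k$-dimensional subspaces of $X$ form an infinite-dimensional subset of $\BM_k$, or $X$ is superreflexive, has type~2, and each of its closed infinite-dimensional subspaces contains $\ell_p$ for some even integer~$p$.
\end{cor}

In particular, the second alternative holds whenever all planes of $X$ embed isometrically into one finite-dimensional space. In the first case beyond the Auerbach--Mazur--Ulam theorem we obtain a complete isometric classification.

\begin{theorem}\label{t:one}
Let $3\le\dim X\le\infty$. The planes of $X$ depend on at most one parameter if and only if one of the following holds.
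\begin{enumerate}
\item[(i)] $X$ is a space of revolution: $X=\R\oplus H$ where $H$ is a Hilbert space and $\Phi(t,w)$ depends only on $t$ and $|w|$.
\item[(ii)] $\Phi^4$ is a polynomial.
\item[(iii)] $\Phi^2$ has one of the forms
$$
 q_1^{\,a}\,q_2^{\,1-a},\qquad q_1\exp(q/q_1),\qquad |Q|\exp(a\arg Q),
$$
where $a\in\R$, $q_1$ and $q_2$ are positive definite quadratic forms, $q$ is a real quadratic form, $Q$ is a complex-valued quadratic form without zeros on $X\setminus\{0\}$, and $\arg Q$ is a continuous branch of its argument.
\end{enumerate}
\end{theorem}

\begin{remark}
Each formula in (iii) defines a norm if the forms involved are close to one Euclidean form. We do not have an analogue of Theorem \ref{t:one} for $k\ge3$. For hyperplanes the list would have to include all norms invariant under the isotropy representation of a symmetric space of rank two.
\end{remark}

Our starting point comes from \cite{Iv}: an infinitesimal isometric motion of a plane is a linear vector field along that plane which is tangent to the spheres of~$\Phi$. We consider polynomial fields of all degrees with this property. The main step is to show that, in a suitable degree, their span at a point does not depend on the plane through this point. This is modeled on the proof of the Grauert--M\"ulich theorem on vector bundles, see \cite[Chapter II, \S2]{OSS}. Here the norm is only assumed convex, and the algebraic structure is part of the conclusion.

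Section \ref{sec:rank} turns the bound on parameters into a bound on ranks. Section \ref{sec:rat} contains the main step, Proposition \ref{p:rat}. Theorems \ref{t:local}, \ref{t:sep} and \ref{t:one} are proved in Sections \ref{sec:local}, \ref{sec:sep} and \ref{sec:one}, respectively.

\section{Tangent fields along a plane}
\label{sec:rank}

The letters $V,V_0,V_1,V'$ denote finite-dimensional subspaces of $X$. We write $\xi_V(v)$, or just $\xi(v)$, for the differential of $\Phi|_V$ at $v$. It exists almost everywhere on $V$, has norm~1, and satisfies $\xi(\lambda v)=\operatorname{sign}(\lambda)\xi(v)$. Since limits of supporting functionals are supporting functionals,
\be\label{e:cont}
 \xi_{V_j}(v_j)|_{V_0}\to\xi_{V_0}(v)
\ee
whenever $V_j\supset V_0$, $v_j\to v\in V_0$, and these differentials exist.

A \textit{frame} is an injective linear map $A\co\R^2\to X$. We use the operator norm on frames and write $A=(x,y)$ if $A(1,t)=x+ty$. A pair $(V,A)$ is \textit{good} if $\im A\subset V$ and $\xi_V(Az)$ exists for almost all $z\in\R^2$. If $V$ is clear, we say that $A$ is good. By Fubini's theorem almost every frame in $V$ is good.

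Let $\PP_e(V)$ be the space of homogeneous polynomial maps $\R^2\to V$ of degree $e\ge0$. For a good pair put
$$
\begin{aligned}
 S_e(V,A)&=\{R\in\PP_e(V):\ \xi(Az)(R(z))=0\ \text{for almost all }z\},\\
 D_e(V,A,z)&=\{R(z):R\in S_e(V,A)\},
\end{aligned}
$$
and let $h_e=h_e(V,A)$ be the codimension of $S_e$ in $\PP_e(V)$. Thus $h_e$ is the rank of the \textit{Gram form}
$$
 R\mapsto\int_{S^1}\big(\xi(Az)(R(z))\big)^2\,dz
$$
on $\PP_e(V)$. By \eqref{e:cont} and dominated convergence, $h_e$ is \textit{lower semicontinuous} in the following sense: if $(V_0,A_0)$ is good, then
$$
 h_e(V,A)\ge h_e(V_0,A_0)
$$
for all good pairs with $V\supset V_0$ and $A$ sufficiently close to $A_0$.

The sum $\bigoplus_e S_e$ is the kernel of a homomorphism from a free $\R[z_1,z_2]$-module of finite rank to a torsion-free one. By Hilbert's syzygy theorem it is free, and it has a homogeneous basis. Let $s_j$ be the number of basis elements of degree $j$ and $r_e=\dim V-s_0-\dots-s_e$. Then
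\be\label{e:hr}
 h_e=r_0+\dots+r_e,\qquad r_0\ge r_1\ge\dots\ge1,
\ee
where the last inequality holds because $\xi\ne0$. The codimension of $D_e(V,A,z)$ in $V$ is at least $r_e$, with equality outside finitely many lines in $\R^2$.

\begin{lemma}\label{l:rank}
Under the assumptions of Theorem \ref{t:local}, let $(V,A)$ be a good pair such that $\im A$ lies in a subspace from $\U$. Then $h_1\le d+k^2$ and $h_0\le n$.
\end{lemma}

\begin{proof}
Let $V'$ contain $V$ and that subspace. Consider $B\in\Lin(\R^k,V')$ such that $\im B\in\U$ and $\xi_{V'}(Bz)$ exists for almost all $z$. Let $m$ be the rank of the linear map
$$
 \Lambda\co\Lin(\R^k,V')\to L^2(S^{k-1}),\qquad \Lambda(R)(z)=\xi_{V'}(Bz)(Rz).
$$
Put $\rho(B')=\Phi\circ B'\in L^2(S^{k-1})$. Subgradients of a convex function converge to its differential at every point of differentiability. Hence, by dominated convergence,
$$
 \|\rho(B')-\rho(B'')-\Lambda(B'-B'')\|=o(\|B'-B''\|),\qquad B',B''\to B .
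$$
So $\rho$ is injective on a small closed $m$-dimensional ball centered at $B$.

Map this ball to $\BM_k$ by sending $B'$ to the class of $\im B'$. Every fiber is embedded by $\rho$ into a $GL_k$-orbit. An orbit is a continuous injective image of a manifold of dimension at most $k^2$, so it has dimension at most $k^2$ by the countable sum theorem. Hurewicz's theorem on dimension-lowering maps \cite[Theorem VI.7]{HW} now gives $m\le d+k^2$.

For almost every $J\in\Lin(\R^2,\R^k)$ the pair $(V',BJ)$ is good and $RJ\in S_1(V',BJ)$ for all $R\in\ker\Lambda$. Therefore $h_1(V',BJ)\le m$. Such frames $BJ$ approximate $A$, and the first bound follows by semicontinuity. The second one follows from \eqref{e:hr}.
\end{proof}

We call a good pair $(V_0,A_0)$ \textit{stable of order $j$} if $h_0,\dots,h_j$ are the same for all good pairs $(V,A)$ with $V\supset V_0$ and $A$ near $A_0$. If $h_0$ is bounded over a nonempty open set of frames, then this set contains stable pairs of any given order $j$: it suffices to maximize $h_0+\dots+h_j$.

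\section{A rational distribution}
\label{sec:rat}

For a frame $A_0$ and a small $\ep>0$ put
$$
 \A=\{A:\|A-A_0\|<\ep\},\qquad
 \Omega=\{A_0z+u:\ z\in\R^2,\ u\in X,\ \Phi(u)<\ep|z|\} .
$$
If $V\supset\im A_0$, let $\A_V$ be the set of frames from $\A$ with image in $V$. These images cover the open cone $\Omega\cap V$.

\begin{prop}\label{p:rat}
Let $(V_0,A_0)$ be stable of order $e+1$ with $r_e=r_{e+1}=r$. After a rotation of $\R^2$, the following holds for $A_0=(x_0,y_0)$ and a sufficiently small $\ep$. There are an $r$-dimensional subspace $Z\subset V_0$ and a real analytic map $\pi$ from a neighborhood of $x_0$ in $X$ to the bounded projections of $X$ onto $Z$, such that for every $V\supset V_0$:
\begin{enumerate}
\item[(a)] the map $v\mapsto\pi(v)|_V$, $v\in V$, extends to a rational map $\pi_V$ on $V$, homogeneous of degree~0;
\item[(b)] $\ker\pi_V(Az)=D_e(V,A,z)$ for almost all $(A,z)\in\A_V\times\R^2$;
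\item[(c)] $\xi_V(v)$ vanishes on $\ker\pi_V(v)$ for almost all $v\in\Omega\cap V$.
\end{enumerate}
\end{prop}

\begin{proof}
We consider good pairs $(V,A)$ with $V\supset V_0$ and $A\in\A$. All constants and radii below are independent of $V$.

\smallbreak
\textit{Step 1: Projections along one plane.}
Let $G_j(A)$ be the restriction of the Gram form to $\PP_j(V_0)$, $j=0,e$, and fix inner products on these spaces. By \eqref{e:cont}, $G_j(A)\to G_j(A_0)$ as $A\to A_0$. By stability, the rank of $G_j(A)$ does not exceed that of $G_j(A_0)$. So for small $\ep$ the ranks are equal, the nonzero eigenvalues are bounded away from~0, and the kernels are close.

After a rotation we can choose $R_1,\dots,R_s\in S_e(V_0,A_0)$, $s=\dim V_0-r$, with independent values at $(1,0)$. Let $Z$ be a complement in $V_0$ to the span of these values, and $R_i(A)$ the orthogonal projection of $R_i$ to $\ker G_e(A)$. Since $G_0(A)$ has rank $h_0(V,A)$, for every $c\in V$ there is a shortest vector $\kappa(A)c\in V_0$ with $c-\kappa(A)c\in S_0(V,A)$. The linear maps $\kappa(A)$ are uniformly bounded.

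Let $\RR(A)$ be the list consisting of the $R_i(A)$ and the maps $z_1^e(c-\kappa(A)c)$, where $c$ runs over a fixed basis of a complement to $V_0$ in $V$. These are $\dim V-r$ elements of $S_e(V,A)$. There is $\tau>0$ such that for $|t|\le\tau$ their values at $(1,t)$ span a complement to $Z$. As $r_e=r_{e+1}=r$, we get
\be\label{e:span}
 \Span\RR(A)(1,t)=D_e(V,A,(1,t))=D_{e+1}(V,A,(1,t)),\qquad |t|\le\tau .
\ee
Let $p(A,t)\co V\to Z$ be the projection along this space. It is the composition of $\kappa(A)$ with the projection of $V_0$ along $\Span\{R_i(A)(1,t)\}$. Hence it is a rational function of $t$ of bounded degree. If $\tau$ and $\ep$ are small, it is holomorphic and bounded by a constant $C$ in the complex disc $|t|\le\tau$.

\smallbreak
\textit{Step 2: Independence of the plane.}
Fix $V$. Since $\Phi$ is convex, $\xi$ has locally bounded variation. Hence the coefficients of the Gram forms are bounded BV functions on $\A_V$. Due to the spectral gap, $\RR$ is a smooth function of these coefficients, so it is BV too. By \eqref{e:cont} it is continuous on the set of good frames. Write its distributional derivative as $\sigma\mu$, where $\mu$ is a positive measure on $\A_V$ and $\sigma$ is a Borel function with $|\sigma|=1$. We denote by $\sigma_i$ the component of $\sigma$ corresponding to the $i$th member $\RR_i$ of the list.

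For $t\in\R$ and $c\in V$, moving $A=(x,y)$ in the direction $w_{t,c}=(-tc,c)$ does not change $x+ty$. Slicing by lines in this direction \cite[\S3.11]{AFP} shows that
$$
 \pd_{w_{t,c}}\big(b(x+ty)\,\RR\big)=b(x+ty)\,\sigma(w_{t,c})\,\mu
$$
for every bounded Borel function $b$ on $V$. Apply this first to the indicator of the null set where $\xi$ does not exist. Then apply it to the components of $\xi$, extended by zero, using that $\xi(x+ty)(\RR_i(A)(1,t))=0$ for almost all $(A,t)$. By Fubini's theorem, the following holds for $\mu$-almost every $A$, almost every $t\in\R$, and all $c$ and $i$:
\begin{gather}
 \sigma(A)(w_{t,c})=0\quad\text{unless $\xi(x+ty)$ exists},\label{e:bv1}\\
 \xi(x+ty)\big(\sigma_i(A)(w_{t,c})(1,t)\big)=0.\label{e:bv2}
\end{gather}

The vectors $w_{t,c}$ with two different values of $t$ span $V\times V$, and $\sigma(A)\ne0$. So \eqref{e:bv1} implies that $\mu$-almost every frame is good. The vector in \eqref{e:bv2} is a polynomial in $t$ of degree at most $e+1$. Thus it defines an element of $S_{e+1}(V,A)$. By \eqref{e:span} at $t=0$,
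\be\label{e:inspan}
 \sigma_i(A)(w_{0,c})(1,0)\in\Span\RR(A)(1,0)\qquad\text{for $\mu$-almost all $A$.}
\ee
At a good frame $A$ the function $\RR$ has approximate limit $\RR(A)$. Hence its derivative has no jump part, and the usual chain rule applies \cite[Theorem 3.96]{AFP}. The projection $p(A,0)$ is a smooth function of the vectors $\RR_i(A)(1,0)$ that depends only on their span. So \eqref{e:inspan} means that $p((x,y),0)$ has zero distributional derivative in $y$. Since $\A_V$ is convex,
$$
 p((x,y),0)=\pi_V(x)
$$
almost everywhere, for a measurable function $\pi_V$. The space $D_e(V,A,z)$ depends only on the plane $\im A$ and the line $\R Az$. Therefore
\be\label{e:line}
 \pi_V(x+ty)=p((x,y),t)
\ee
for almost all $(x,y,t)$ within some distance $\delta$ of $(x_0,y_0,0)$.

\smallbreak
\textit{Step 3: Analyticity.}
By \eqref{e:line} and Cauchy's estimates, the distribution $\pd_y^j\pi_V$ is bounded by $Cj!\,\tau^{-j}$ near $x_0$. This holds for almost all, hence all, $y\in V$ in a ball of fixed radius around $y_0$. Polarization in $y$ gives $\|d^j\pi_V\|\le Cj!\,K^j$ with $K$ independent of $V$. So, after a change on a null set, $\pi_V$ is analytic in a ball of fixed radius. By continuity, $p((x,y),0)=\pi_V(x)$ for all good frames near $A_0$.

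If $V\subset V'$, approximate a good frame in $V$ by good frames in $V'$. By \eqref{e:cont} we get $\pi_{V'}(x)|_V=\pi_V(x)$ for $x\in V$. Thus the Taylor coefficients of the maps $\pi_V$ at $x_0$ are restrictions of multilinear maps on $X$ satisfying the same bounds. They define the required analytic map $\pi$.

By \eqref{e:line}, $\pi_V$ is rational of bounded degree on almost all lines with direction near $y_0$. This condition is expressed by the vanishing of Hankel determinants, so it holds on all these lines and their small complex translates. An analytic function that is rational in each variable separately is rational \cite[Chapter IX, \S5]{BoM}. So $\pi_V$ is rational. It is homogeneous of degree~0 since $p(\lambda A,0)=p(A,0)$ for $\lambda$ near~1. This proves~(a). Now decrease $\ep$. Identity \eqref{e:line} between rational functions of $t$ extends to almost all $t\in\R$. This gives (b), and (b) implies~(c).
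\end{proof}

\section{Proof of Theorem \ref{t:local}}
\label{sec:local}

By Lemma \ref{l:rank}, $h_0\le n$ on the open set of frames whose images lie in subspaces from~$\U$. Frames of stable pairs of order $n$ are dense in this set. So the main task is to prove the following.

\begin{prop}\label{p:poly}
Let $(V_0,A_0)$ be stable of order $n$ with $h_0\le n$. There are $\ep>0$, $V_1\supset V_0$, and continuous polynomials $P_1,\dots,P_m$ on $X$, with $m\le n$ and $\deg P_i\le n$, whose restrictions to $V_1$ have independent differentials at some point, and such that for every $V\supset V_1$
\be\label{e:dP}
 \xi_V(v)\in\Span\{d_vP_1|_V,\dots,d_vP_m|_V\}\qquad\text{for almost all }v\in\Omega\cap V.
\ee
\end{prop}

\begin{proof}
By \eqref{e:hr} we have $r_e=r_{e+1}$ for some $e<n$. Let $\pi$ and $Z$ be given by Proposition \ref{p:rat}. Consider the vector fields $Y_c(v)=c-\pi(v)c$, $c\in X$, and their iterated Lie brackets. Each of these fields is tangent to any $V\supset V_0$ containing the vectors $c$ involved, and is rational on $V$. Away from its poles it annihilates $\Phi$ on $\Omega\cap V$ in the sense of distributions, by part (c) of the proposition.

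The brackets take values in $Z$. On a small ball $U$ near $x_0$ their span $Z'(v)$ has maximal dimension and is generated by finitely many fixed brackets. The distribution $\Delta=\ker\pi\oplus Z'$ on $U$ is analytic and involutive. Its codimension is finite, and is positive because $\Phi$ is not locally constant. By the Frobenius theorem in Banach spaces \cite[\S9.3]{Bou}, after shrinking $U$ we have $\Delta=\ker df$ for an analytic submersion $f=(f_1,\dots,f_l)$. We will find $P$ among the terms of a Taylor series of $f$.

For $x\in U$, $y\in X$ and $j\ge1$, put
$$
 W_j(x,y)=\Span\Big\{\tfrac{d^a}{dt^a}\Big|_{t=0}d_{x+ty}f_i:\ 0\le a<j,\ 1\le i\le l\Big\}\subset X^* .
$$
Let $m_j$ be the maximal dimension of these spaces. By analyticity it is attained on a dense open set.

We claim that $m_j\le n$. Otherwise there are a frame $A=(x,y)\in\A$ with $x\in U$ and a subspace $V\supset V_0+\im A$ such that $\dim W_j(x,y)|_V>n$. Perturb $A$ within $V$ so that it is good and satisfies (b) for almost all $z$. Then $S_0(V,A)\subset\Delta(x+ty)$ for small $t$. So $W_j(x,y)$ annihilates $S_0(V,A)$, whose codimension in $V$ is at most $n$, a contradiction.

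Since $m_1\ge1$, there is $j\le n$ with $m_j=m_{j+1}$. Put $m=m_j$. Wherever $\dim W_j(x,y)=m$, the space $W_j(x+ty,y)$ contains the $t$-derivatives of its generators for small $t$. It is therefore constant in $t$ and contains their derivatives of all orders. By density, $m_{j'}=m$ for all $j'\ge j$.

Fix such $x$ and $y$ and expand $f_i(v)=\sum_aT_{ia}(v-x)$ into homogeneous polynomials. For every $u\in X$ and every $j'$,
$$
 W_{j'}(x,u)=\Span\{d_uT_{ia}:\ 1\le a\le j',\ 1\le i\le l\}.
$$
Among the polynomials $T_{ia}(v-x)$ with $a\le j$ choose $P_1,\dots,P_m$ with independent differentials at $v=x+y$. At any point where $P=(P_1,\dots,P_m)$ is a submersion, the $dP_i$ span the differentials of all the $T_{ia}(v-x)$, since the latter span at most $m$ dimensions. So $\ker d_vP\subset\Delta(v)$ at all such points $v$ near $x$.

Let $V_1$ contain $V_0$, $x$, $y$, and the vectors $c$ occurring in the chosen generators of $Z'$, and let it be so large that $P|_{V_1}$ is a submersion at $x+y$. For $V\supset V_1$ and generic $v\in V$ near $x$, the space $\ker d_vP\cap V$ lies in the span of these generators and the fields $Y_c$, $c\in V$. By rationality this inclusion holds for generic $v$ throughout $V$. All these fields annihilate $\Phi$ on $\Omega\cap V$, and \eqref{e:dP} follows.
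\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:local}]
Take $E=\im A_0$ and $P$ as above. Being polynomial, $P$ is a submersion on a dense open set. Let $v\in\Omega$ belong to this set and write $X=K\oplus M$ with $K=\ker d_vP$. The $K$-component and $P$ form local coordinates at $v$. Take a neighborhood of $v$ in $\Omega$ that is a product of balls in these coordinates, and let $v',v''$ be points in it with $P(v')=P(v'')$. The coordinates restrict to $V=V_1+M+\Span\{v,v',v''\}$. By \eqref{e:dP}, the locally Lipschitz function $\Phi|_V$ has zero derivative in the first coordinate almost everywhere. Hence $\Phi(v')=\Phi(v'')$.
\end{proof}

\section{Separating polynomials}
\label{sec:sep}

The next lemma shows that a norm cannot be cylindrical along a plane where $h_0$ is maximal.

\begin{lemma}\label{l:flat}
Let $(W,\Phi)$ be a finite-dimensional normed space, $V_0\subset W$, and $(V_0,A)$ a good pair. Suppose that for some $u\in W\setminus\{0\}$ and $\ep>0$ we have $\Phi(Az+su)=\Phi(Az)$ for all $z\in S^1$ and $|s|<\ep$. Then there is a good pair $(W,A')$ with $h_0(W,A')>h_0(V_0,A)$.
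\end{lemma}

\begin{proof}
Let $h=h_0(V_0,A)$ and choose $c_1,\dots,c_h\in V_0$ so that the functions $\xi_{V_0}(Az)(c_i)$ on $S^1$ are linearly independent. They remain so after removing any set of sufficiently small measure. Put
$$
 a(z)=\max\{s\ge0:\Phi(Az+su)=\Phi(Az)\},\qquad z\in S^1 .
$$
This function is measurable, bounded, and at least $\ep$. For distinct linear functions $\lambda$ on $\R^2$ the sets $\{\lambda=a\}\subset S^1$ have at most two common points. So all but countably many of them are null. Choose a ray of linear functions avoiding the exceptions. Along this ray the measure of $N=\{\lambda>a\}$ varies continuously from zero to positive values. Hence we can fix $\lambda$ so that $\{\lambda=a\}$ is null and $N$ has arbitrarily small positive measure.

Let $\eta$ be a supporting functional at $Az+\lambda(z)u$. If $z\in N$ then $\eta(u)>0$, since $\Phi(Az+\lambda(z)u)>\Phi(Az)\ge\eta(Az)$. For almost every $z\notin N\cup(-N)$ we have $-a(-z)<\lambda(z)<a(z)$. In this case $\eta(u)=0$ and $\eta$ is also a supporting functional at $Az$.

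Take good frames $A_j$ in $W$ converging to $z\mapsto Az+\lambda(z)u$. If $h_0(W,A_j)\le h$ for all $j$, there are unit vectors $(\alpha_j,\beta_j)\in\R^h\times\R$ with
$$
 \xi_W(A_jz)\Big(\sum_i\alpha_{ji}c_i+\beta_ju\Big)=0\qquad\text{for almost all }z .
$$
Pass to a subsequence converging to a unit vector $(\alpha,\beta)$. The limit outside $N\cup(-N)$ gives $\alpha=0$. The limit on $N$ then gives $\beta=0$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:sep}]
Let $h\le n=d+k^2-1$ be the maximum of $h_0$ over all good pairs in $X$. Among the pairs attaining it, choose $(V_0,A_0)$ maximizing $h_1+\dots+h_n$. This pair is stable of order $n$. Let $\ep$, $V_1$ and $P$ be given by Proposition \ref{p:poly}.

Regard $P_i(v+u)-P_i(v)$ as a polynomial in $v\in V_1$. Its coefficients are continuous polynomials in $u\in X$ vanishing at~0. Let $T_1,\dots,T_s$ be their homogeneous components, for all $i$, together with the coordinates of a bounded projection $\Pi\co X\to V_1$. Their degrees are between 1 and $n$.

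Suppose that $\sum T_i^2$ is not separating. Then all $T_i$ tend to zero on a sequence of unit vectors $u_j$. On $W=V_1\oplus\R$ put
$$
 \Phi_j(v,t)=\Phi(v+tu_j),\qquad P^j(v,t)=P(v+tu_j).
$$
The coefficients of $P^j$ converge to those of the map $(v,t)\mapsto P(v)$. Along a subsequence, $\Phi_j$ converges to a seminorm $\Psi$ extending $\Phi|_{V_1}$. It is a norm since $\Pi u_j\to0$ and $\Psi(0,1)=1$.

By \eqref{e:dP}, for large $j$ the differential $d\Phi_j$ lies in the span of the $dP^j_i$ almost everywhere on the open set
$$
 \{(v,t):\ \Phi(v-A_0z)+|t|<\ep|z|\ \text{for some }z\in\R^2\}.
$$
By convexity $d\Phi_j\to d\Psi$ almost everywhere, and $P|_{V_1}$ is a submersion almost everywhere. Hence $\pd\Psi/\pd t=0$ on this set. Lemma \ref{l:flat} yields a good frame in $(W,\Psi)$ with $h_0>h$. By semicontinuity we may perturb it to be good for all $\Phi_j$ as well. Its Gram forms for $\Phi_j$ converge to that for $\Psi$, so it has $h_0>h$ with respect to $\Phi_j$ for large $j$. But $(W,\Phi_j)$ is isometric to a subspace of $X$. This contradicts the definition of~$h$.
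\end{proof}

\section{One-parameter families of planes}
\label{sec:one}

In this section we prove Theorem \ref{t:one}. We begin with sufficiency. In case (i), write $\Phi(t,w)=F(t,|w|)$. Every plane not contained in $H$ has the norm $F(x,\sqrt{\tau^2x^2+y^2})$ for some $\tau$. In case (ii), a positive binary quartic is a product of two positive quadratic forms, so on planes this is the first formula of (iii) with $a=\frac12$. In case (iii), the two real forms involved can be diagonalized simultaneously on each plane. For the third formula this is because $Q$ maps a circle around~0 to a possibly degenerate ellipse which does not wind around~0, so that some combination of $\operatorname{Re}Q$ and $\operatorname{Im}Q$ is definite. After rescaling, $\Phi^2$ is given on the plane by the same formula with
$$
 q_1=x^2+y^2,\qquad q_2=x^2+\tau y^2,\qquad q=\tau y^2,\qquad Q=x^2+e^{i\tau}y^2 .
$$
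In all cases the isometry class is a locally Lipschitz function of one real variable $\tau$. So the set of classes has dimension at most~1.

\medbreak
From now on the planes of $X$ depend on at most one parameter. By Lemma \ref{l:rank}, $r_0+r_1\le5$ for all good pairs. So $r_1\le2$ and $h_2\le7$. We call a good pair \textit{special} if $h_2=7$, that is, if $(r_0,r_1,r_2)=(3,2,2)$. Special pairs are stable of order~2.

In the next three lemmas the ambient space is a finite-dimensional subspace $V$ with $\dim V\ge3$. Let $A_0$ be a frame in $V$ which is special or stable of order~3. Apply Proposition \ref{p:rat} with $e=1$ if $r_1=r_2$, and with $e=2$ otherwise; in the latter case $r_2=r_3=1$. The distribution $\ker\pi_V$ is the kernel of a decomposable $r_2$-form $\Theta$ with coprime homogeneous polynomial coefficients, and
\be\label{e:Theta}
 d\Phi\wedge\Theta=0\qquad\text{almost everywhere on }\Omega .
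\ee
The coefficients remain coprime on a generic plane. By (b), on this plane they are proportional to the coefficients of the exterior product of the basis elements of $\bigoplus S_j$ of degree at most $e$. That product has degree $\sum_{j<e}(r_j-r_e)$. Hence $\Theta$ is either a 1-form with coefficients of degree at most~3, or a 2-form with coefficients of degree at most $r_0-2\le1$.

We say that $V$ is of \textit{rational type} if $d\Phi\wedge\omega=0$ almost everywhere on $V$ for a nonzero 1-form $\omega$ with homogeneous polynomial coefficients of degree at most~3. The norms (ii) and (iii) are clearly of this type.

\begin{lemma}\label{l:rational}
If $V$ is of rational type then its norm has the form {\rm(ii)} or {\rm(iii)}. In particular, it is analytic outside~0.
\end{lemma}

\begin{proof}
We may assume that the coefficients of $\omega$ are coprime. Put $g(v)=\omega_v(v)$. Euler's identity gives $d\log\Phi=\omega/g$. This form is locally bounded on $V\setminus\{0\}$, which has two consequences. First, $\omega$ vanishes at real zeros of $g$, so these zeros form a set of codimension at least~2. Its complement is connected, and every real factor of $g$ has constant sign. In particular $\deg g$ is 2 or~4. Second, $g$ has no nonzero real zero of multiplicity $\deg g$, since $\omega$ has smaller degree.

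A closed rational 1-form with denominator $g=\prod g_i^{n_i}$, where the $g_i$ are irreducible over $\C$, can be written as
$$
 \sum a_i\frac{dg_i}{g_i}+d\Big(\frac{q}{\prod g_i^{n_i-1}}\Big)
$$
with constants $a_i$ and a polynomial $q$, see \cite{CM}. By homogeneity we may take the last fraction of degree~0. If $g$ is irreducible, it is proportional to $\Phi^2$ or $\Phi^4$, and (ii) holds.

Suppose that $g$ has a linear factor $\ell$. It is not proportional to a real one, so $g=|\ell|^2g'$ where $g'$ is a constant or a semidefinite quadratic form. The real kernel of $\ell$ is nontrivial. If $g'$ is constant or vanishes on this kernel, we get a zero of multiplicity $\deg g$. Otherwise, near a point of the kernel where $g'\ne0$, the form $\omega/g$ equals $2\operatorname{Re}(a\,d\ell/\ell)$, $a\ne0$, plus a smooth form, and is unbounded. Both are impossible.

So $g$ is, up to a constant, one of $q_1q_2$, $q_1^2$ and $Q\bar Q$, with irreducible quadratic factors and $q_i\ge0$. Integration gives the three formulas of (iii), with $a\ne0,1$ in the first one. It remains to exclude nonzero real zeros. A common zero of $q_1$ and $q_2$ in the first case, or a zero of $q_1$ in the second, has multiplicity~4. At a zero of only one $q_i$ in the first case, $\Phi$ would tend to 0 or $\infty$. In the third case, $\arg Q$ is bounded on a generic segment ending at a zero of $Q$, so $\Phi$ would tend to~0.
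\end{proof}

\begin{lemma}\label{l:three}
Let $\dim V=3$. If there are no special frames, then $V$ is of rational type. If $A_0$ is special, then $V$ is a space of revolution, and every linear vector field annihilating $\Phi$ near $\im A_0\setminus\{0\}$ annihilates $\Phi$ on all of $V$.
\end{lemma}

\begin{proof}
If $\Theta$ is a 2-form, it is dual to a vector field of the same degree, and \eqref{e:Theta} says that this field annihilates $\Phi$ on $\Omega$.

\smallbreak
\textit{Case 1: There are no special frames.}
Each stable frame of order~3 gives either a 1-form or a constant vector field $c$. Any two planes in $V$ meet, so the corresponding cones $\Omega$ overlap. Hence all the 1-forms are multiples of one form $\omega$. If some $c$ occurs, then $\omega(c)=0$ identically, whenever $\omega$ exists. So $h_0\le2$ at all stable frames, and by semicontinuity at all good frames. This contradicts Lemma \ref{l:flat}, applied to the frame giving $c$. Thus $d\Phi\wedge\omega=0$ almost everywhere on a dense open set. By \eqref{e:cont} this holds wherever $d\Phi$ exists.

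\smallbreak
\textit{Case 2: $A_0$ is special.}
Near the plane of a special frame, $\Phi$ is annihilated by a nonzero linear vector field; it is not constant since $r_0=3$. This field is unique up to a scalar. Indeed, $\dim S_1=1$ for nearby good frames, so two such fields are linearly dependent on almost all nearby planes, and hence on $V$. Let $L$ be the field for $A_0$.

The non-smooth points of the unit sphere form a set of $\sigma$-finite length \cite{AK}. So only countably many planes carry frames that are not good. Hence for almost every $A$ near $A_0$ all frames $A_t=e^{tL}A$, $t\in\R$, are good. The set of $t$ such that $A_t$ is special and $L\Phi=0$ near $\im A_t\setminus\{0\}$ is open. Let $I$ be its component containing~0. For $t\in I$ we have $\Phi\circ e^{tL}=\Phi$ near $\im A\setminus\{0\}$, so
$$
 \xi(A_tz)\circ e^{tL}=\xi(Az)\qquad\text{for almost all }z.
$$
By \eqref{e:cont} this also holds at an endpoint $t_0$ of $I$, so $A_{t_0}$ is special. Its linear field is a multiple of $L$, by uniqueness at nearby $t\in I$. Thus $t_0\in I$, and therefore $I=\R$. So the group $e^{tL}$ is bounded on $\im A$ for almost all $A$ near $A_0$, and hence on $V$. It is thus a group of rotations. Let $\ell$ be the coordinate along its axis and $q$ the squared distance to the axis.

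Fix $A$ as above, with $\im A$ neither parallel nor orthogonal to the axis. Near the zone $\Sigma=\bigcup_t\im A_t\setminus\{0\}$ we have $\Phi=F(q,\ell)$. Let $E$ be the plane of a good frame which is steeper than $\im A$ and does not contain the axis. Since $h_1\le5$, there is a nonzero linear map $R\co E\to V$ with $\xi(v)(Rv)=0$ almost everywhere on $E$. On $E\cap\Sigma$ this reads
\be\label{e:zone}
 F_q\,Q+F_\ell\,M=0,\qquad Q(v)=d_vq(Rv),\quad M(v)=\ell(Rv).
\ee
On a plane not containing the axis, the map $R\mapsto(Q,M)$ is onto the pairs consisting of a quadratic and a linear form, and its kernel is spanned by $L$.

Suppose that $(Q,M)\ne0$. Choose coordinates $\ell,\ell'$ on $E$ in which $q$ is diagonal. Take the even part of \eqref{e:zone} with respect to $\ell'$, or its odd part multiplied by $\ell/\ell'$. One of them is a relation
$$
 (\alpha q+\beta\ell^2)F_q+\gamma\ell F_\ell=0,\qquad(\alpha,\beta,\gamma)\ne0 .
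$$
This relation is rotation invariant, and $E$ crosses all latitudes of $\Sigma$. So it holds almost everywhere on $\im A$. It gives an element of $S_1(V,A)$ independent of $LA$, a contradiction. Hence $R$ is a multiple of $L|_E$, and $L\Phi=0$ almost everywhere on the whole plane $E$. Varying $E$, we get $L\Phi=0$ on $V$.
\end{proof}

\begin{lemma}\label{l:finite}
In any dimension, $V$ is of rational type or is a space of revolution.
\end{lemma}

\begin{proof}
Let $\dim V\ge4$. Choose a special frame $A_0$ in $V$ if there is one, and any stable frame of order~3 otherwise. We first extend \eqref{e:Theta} to all of $V$. For almost all $(A,v)\in\A\times V$, the restriction of $d\Phi\wedge\Theta$ to $W=\im A+\R v$ vanishes almost everywhere on $W\cap\Omega$. We claim that it vanishes almost everywhere on $W$.

If $V$ has no special frames, then by semicontinuity neither has $W$. So $\Phi|_W$ is analytic by Lemmas \ref{l:three} and \ref{l:rational}, and the claim follows. Suppose that $A_0$ is special. The space $S_0(V,A)$ has codimension~3. It meets $\im A$ trivially, since $\xi(u')(u)>0$ for $u'$ near $u\ne0$. So $W+S_0(V,A)=V$ for generic $v$, and the pair $(W,A)$ is special. Now the claim follows from Lemma \ref{l:three} applied to the vector field dual to $\Theta|_W$.

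By \eqref{e:cont}, the restricted form vanishes at $v$ itself if $d_v\Phi$ exists. Varying $A$, we see that the contraction of $d\Phi\wedge\Theta$ with $v$ is zero at almost every $v$. Since $d_v\Phi(v)\ne0$, this implies that $d\Phi\wedge\Theta=0$ almost everywhere on $V$.

If $\Theta$ is a 1-form, $V$ is of rational type. Otherwise the values of $\Theta$ span a linear space of decomposable 2-forms. The corresponding planes in $V^*$ meet pairwise, so they lie in one 3-dimensional subspace or contain a common covector $\ell\ne0$. The former is impossible, since the values of $d\Phi$ lie in these planes and span $V^*$. For the same reason $\Theta$ is not constant. Hence $\Theta_v=\ell\wedge\beta_v$ with $\beta_v\in V^*$ linear in $v$. The linear fields
$$
 v\mapsto\beta_v(a)\,b-\beta_v(b)\,a,\qquad a,b\in\ker\ell,
$$
span $\ker\Theta_v$ at a generic point and annihilate $\Phi$. So the compact group of linear isometries preserving $\ell$ has an orbit of dimension $\dim V-2$. For an invariant inner product, this group fixes the line orthogonal to $\ker\ell$ and is transitive on the spheres of $\ker\ell$. Thus $V$ is a space of revolution.
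\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:one}]
It remains to prove necessity for infinite-dimensional $X$.

First suppose that all $V$ with $\dim V\ge3$ are of rational type. If $\Phi^4$ is a polynomial on each of them, (ii) holds. Otherwise fix $V_0$ on which it is not. On every $V\supset V_0$ the norm has the form (iii). The type of the formula and the forms $q_1$, $q_2$, $Q$ are determined by the denominator of $d\log\Phi$, up to scalars, order and conjugation. Prescribing their restrictions to $V_0$, and the branch of $\arg Q$ there, removes this freedom and also determines $a$ and $q$. So the forms for different $V$ agree, and (iii) holds on $X$.

Now suppose that some $V_0$ with $\dim V_0\ge3$ is not of rational type. By Lemma \ref{l:rational} no $V\supset V_0$ is, so every such $V$ is a non-Euclidean space of revolution. Its Euclidean hyperplane $H_V$ of rotation and its axis are unique, because rotations about two different axes generate the whole rotation group. Uniqueness implies that $H_{V'}\cap V=H_V$ for $V\subset V'$. So $H=\bigcup H_V$ is a hyperplane of $X$ on which the norm is Euclidean. It is not dense, since $V_0$ is not Euclidean. Hence it is closed and is a Hilbert space.

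Fix $v\in V_0\setminus H$ and let $v-p_V$, $p_V\in H_V$, span the axis of $V$. The projection to $H_V$ along the axis has norm~1, so $\Phi(p_V)\le\Phi(v)$. For $V\subset V'$, the vector $p_V$ is the orthogonal projection of $p_{V'}$ to $H_V$. By the Riesz theorem all $p_V$ are orthogonal projections of one vector $p\in H$. Then $v-p$ spans the axis of every $V$ containing $V_0$ and $p$, and (i) holds.
\end{proof}

\end{document}
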